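\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^{3}}

\begin{document}

\title{A short proof of the uniqueness of free 2-periodicities of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshida's theorem that a link in $\RP$ is determined up to isotopy by its preimage in $S^{3}$.
The proof needs neither a classification of links with Seifert fibered complements nor the linearization of finite group actions on $S^{3}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A link in a lens space lifts to a freely periodic link in $S^{3}$ \cite{Hartley81}, and one may ask whether the lift determines the link.
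Sakuma~\cite{Sakuma86} and Boileau and Flapan~\cite{BF87} proved that it does, up to diffeomorphism, when the lift is a prime knot and the degree of the covering is given.
Manfredi~\cite{Manfredi14} found non-isotopic links in $L(4,1)$ with isotopic lifts.
For the double covering $\pi \colon S^{3} \to \RP$, Yoshida~\cite{Yoshida25} answered the question for all tame links.

\begin{thm}[Yoshida]
\label{thm:main}
Two links $L_{0}, L_{1} \subset \RP$ are isotopic whenever $\pi^{-1}(L_{0})$ and $\pi^{-1}(L_{1})$ are isotopic in $S^{3}$.
\end{thm}

The proof in \cite{Yoshida25} is the only one known to us.
It treats hyperbolic links by Mostow rigidity and the linearization of finite group actions on $S^{3}$ \cite{DL09}.
It then classifies the links in $\RP$ with Seifert fibered complements and compares the result with Budney's classification in $S^{3}$ \cite{Budney06}.
For a general link, it finds an ``outermost'' JSJ piece, recognizes this piece in the double cover, and re-embeds it.
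The remaining pieces are handled by the analogous theorem for the solid torus, due to Kotorii, Mahmoudi, Matsumoto, and Yoshida~\cite{KMMY25}.

In this paper, we give a proof that avoids the linearization theorem, both classifications, outermost pieces, and the theorem for the solid torus.
We regard $L_{0}$ and $L_{1}$ as two free involutions $\sigma$ and $\tau$ of $S^{3}$ preserving one link exterior.
We look for a conjugacy between them that agrees on each boundary torus, up to homotopy, with some element of the dihedral group $\langle \sigma, \tau \rangle$.
Conjugacies of this kind can be glued, so one induction inside $S^{3}$ suffices.
On a single piece, it is enough to make $\langle \sigma, \tau \rangle$ finite, because Smith theory then forces $\sigma = \tau$.

Several ideas are borrowed.
The use of Mostow rigidity to put both involutions in one finite group is Yoshida's, and the reduction to non-split links follows \cite{KMMY25, Yoshida25}.
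The study of free periodicities through the JSJ decomposition goes back to \cite{BF87, Sakuma86}.
The Dehn filling in Section~\ref{section:invol} is the one underlying splice decompositions \cite{Budney06, EN85}; see \cite{PS18} for its use with free involutions.
Starting from an invariant vertex of the JSJ tree is also a familiar device, as in \cite{Livingston21}.

Section~\ref{section:invol} deals with free involutions that generate a finite group.
Sections~\ref{section:hyp} and~\ref{section:product} treat hyperbolic pieces and products of a surface with a circle.
In Section~\ref{section:jsj}, we glue the conjugacies and prove Theorem~\ref{thm:main}.
We work in the smooth category, which is no restriction for tame links.

\section{Free involutions}
\label{section:invol}

In this section, we obtain a criterion for two free involutions to coincide.
By a homology sphere we mean an integral homology 3-sphere.
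A free involution of a homology sphere preserves orientation, by the Lefschetz theorem.
We use three classical facts.

\begin{thm}
\label{thm:smith}
Let $G$ be a finite group of orientation-preserving diffeomorphisms of a homology sphere.
\begin{enumerate}
\item \textup{(Smith; see \cite[Chapter III]{Bredon72})} The fixed set of an element of prime order is empty or a circle.
\item \textup{(Borel \cite[Theorem XIII.2.3]{Borel60})} If $G \cong (\bbZ/2\bbZ)^{2}$ has no global fixed point, then $\sum_{g \neq 1} (\dim \Fix(g) + 1) = 4$, where $\dim \emptyset = -1$.
\item \textup{(Milnor \cite{Milnor57})} If $G$ acts freely, then every involution in $G$ is central.
\end{enumerate}
\end{thm}

The next lemma is a routine consequence, for which we claim no novelty.

\begin{lem}
\label{lem:dihedral}
Two free involutions $\sigma$ and $\tau$ of a homology sphere that generate a finite group are equal.
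\end{lem}
\begin{proof}
Otherwise some power $\rho$ of $\sigma\tau$ has prime order $p$.
We have $\sigma\rho\sigma = \rho^{-1}$, and each $\sigma\rho^{k}$ is free, being conjugate to $\sigma$ or $\tau$.
If $p = 2$, the sum in Theorem~\ref{thm:smith}(2) for $\langle \sigma, \rho \rangle$ is at most $2$, a contradiction.
If $p$ is odd, then $\sigma$ does not commute with $\rho$, so $\Fix(\rho)$ is a circle $C$ by (3) and (1).
Since $\sigma$ acts freely on $C$, it preserves the orientation of $C$, and hence that of its normal bundle.
Thus $\rho$ and $\sigma\rho\sigma = \rho^{-1}$ rotate the normal planes through the same angle.
This is impossible for odd $p$.
\end{proof}

Let $T$ be a torus in $S^{3}$.
By Alexander duality and the Mayer--Vietoris sequence, each side of $T$ has first homology $\bbZ$, and $H_{1}(T)$ is the direct sum of these two groups.
Hence each side determines one slope on $T$ that is null-homologous in that side, and these two slopes form a basis of $H_{1}(T)$.
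The following lemma is well known; for (1), compare \cite{BW69}.

\begin{lem}
\label{lem:invariant}
Let $\sigma$ be a free involution of $S^{3}$.
\begin{enumerate}
\item There is no Klein bottle in $S^{3}/\sigma$. Hence if $T$ is a $\sigma$-invariant torus, then $\sigma|_{T}$ is homotopic to the identity, and $\sigma$ preserves each side of $T$.
\item Two disjoint $\sigma$-invariant circles have odd linking number.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $S^{3}$ contains no Klein bottle, one in $S^{3}/\sigma$ would lift to a torus $T$ on which $\sigma$ has the form $(x,y) \mapsto (x + 1/2, -y)$.
This map is trivial on $H_{1}(T; \bbZ/2\bbZ)$.
But it reverses the orientation of $T$, so $\sigma$ exchanges the sides of $T$, and with them the two basis slopes above.
This is a contradiction.

(2) Both circles project to the generator of $H_{1}(S^{3}/\sigma) \cong \bbZ/2\bbZ$.
As the linking form is nonsingular, their images have linking number in $1/2 + \bbZ$.
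The linking number in $S^{3}$ is twice this number.
\end{proof}

A \emph{block} is a compact connected irreducible 3-manifold $M \subset S^{3}$ whose boundary is a non-empty union of tori.
Each component $T$ of $\partial M$ is the whole boundary of a component $X_{T}$ of $\overline{S^{3} \setminus M}$.
Let $\lambda_{T}$ be the slope on $T$ that is null-homologous in $X_{T}$.
Let $\widehat{M}$ be obtained by replacing each $X_{T}$ with a solid torus $V_{T}$ whose meridian is $\lambda_{T}$.
The Mayer--Vietoris sequence is unchanged, so $\widehat{M}$ is a homology sphere.

A free orientation-preserving isometric involution of a flat torus $T$ is the translation by $v/2$ for some $v \in H_{1}(T)$.
Note that every circle invariant under it has homology class congruent to $v$ modulo $2$.

\begin{prop}
\label{prop:finite}
Let $\sigma$ be a free involution of $S^{3}$ preserving a block $M$.
Let $\alpha$ be a free orientation-preserving involution of $M$ that permutes the slopes $\lambda_{T}$, and suppose that $\sigma|_{M}$ and $\alpha$ generate a finite group.
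\begin{enumerate}
\item If $\alpha$ extends to a free involution of $S^{3}$, then $\alpha = \sigma|_{M}$.
\item If $\alpha \neq \sigma|_{M}$, then exactly one component $T$ of $\partial M$ contains an $\alpha$-invariant circle of slope $\lambda_{T}$.
\end{enumerate}
\end{prop}
\begin{proof}
Give $\partial M$ a flat metric invariant under the finite group.
Write $V_{T} = D^{2} \times S^{1}$, with $T$ identified affinely with $\partial D^{2} \times S^{1}$.
The group permutes the meridians $\partial D^{2} \times \{ * \}$, so its action extends to $\widehat{M}$ radially over the meridian disks.
The extension of $\alpha$ has a fixed point in $V_{T}$ if and only if $\alpha|_{T}$ is the translation by $\lambda_{T}/2$, that is, if and only if $\alpha$ preserves a circle of slope $\lambda_{T}$.
In that case, its fixed set in $V_{T}$ is the core.
The same holds for $\sigma$.

A free involution of $S^{3}$ cannot restrict to the translation by $\lambda_{T}/2$.
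It would preserve two parallel circles of slope $\lambda_{T}$, which have linking number zero, contrary to Lemma~\ref{lem:invariant}(2).
Hence $\sigma$ acts freely on $\widehat{M}$, and so does $\alpha$ in case (1).
Lemma~\ref{lem:dihedral} now gives (1).
It also shows that $\alpha$ has fixed points in $\widehat{M}$ in case (2).
They form a single circle by Theorem~\ref{thm:smith}(1).
\end{proof}

\section{Hyperbolic blocks}
\label{section:hyp}

In this section, we formulate the statement to be proved by induction and verify it for hyperbolic blocks.
Here \emph{hyperbolic} means that the interior has a complete hyperbolic metric of finite volume.
We first recall the standard structure theory.

\begin{thm}
\label{thm:structure}
Let $Y$ be a compact connected orientable irreducible 3-manifold with non-empty toral boundary that contains no Klein bottle.
\begin{enumerate}
\item \textup{(\cite{JS79, Johannson79, Thurston82})} Up to isotopy, there is a unique minimal family of disjoint incompressible tori, the JSJ tori, that cuts $Y$ into hyperbolic and Seifert fibered pieces.
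\item \textup{(See \cite[Section 1.9]{AFW15})} A finite cover of $Y$ is irreducible, and its JSJ tori are the preimages of those of $Y$. It is hyperbolic, respectively Seifert fibered, if and only if $Y$ is.
\item \textup{(Waldhausen; see \cite[Chapter VI]{Jaco80})} Any two Seifert fibrations of $Y$ are isotopic, provided that they have the same boundary slope when $Y$ is $D^{2} \times S^{1}$ or $T^{2} \times I$.
\end{enumerate}
\end{thm}

This applies to any block $M$.
It also applies to $M/\sigma$ for a free involution $\sigma$ of $S^{3}$ preserving $M$, by Lemma~\ref{lem:invariant}(1) and because a manifold with an irreducible cover is irreducible.

Let $\sigma$ and $\tau$ be free involutions of $S^{3}$ preserving a block $M$.
An orientation-preserving diffeomorphism $h$ of $M$ is \emph{admissible} for $(\sigma, \tau)$ if, for each component $T$ of $\partial M$, there is $g \in \langle \sigma, \tau \rangle$ such that $h|_{T}$ and $g|_{T}$ are homotopic as maps to $\partial M$.
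The element $g$ may depend on $T$.
We call $M$ \emph{rigid} if for every such pair $(\sigma, \tau)$ there is an admissible $h$ with $h\sigma = \tau h$ on $M$.
Our aim is to show that every block is rigid.

The admissible diffeomorphisms form a group, which contains $\sigma|_{M}$, $\tau|_{M}$, and all diffeomorphisms isotopic to the identity.
Each admissible $h$ extends to $S^{3}$: on $X_{T}$, use the element $g$, adjusted in a collar of $T$.
Then $h\sigma h^{-1}$ is again a free involution of $S^{3}$, and a map admissible for $(h\sigma h^{-1}, \tau)$ is admissible for $(\sigma, \tau)$.
Consequently, \emph{in proving that $M$ is rigid, we may conjugate either involution by an admissible map.}
By Proposition~\ref{prop:finite}(1), we are done once the two involutions generate a finite group on $M$.

\begin{prop}
\label{prop:hyp}
A hyperbolic block $M$ is rigid.
\end{prop}
\begin{proof}
The quotients $M/\sigma$ and $M/\tau$ are hyperbolic.
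Lifting their metrics and truncating the cusps, we obtain a $\sigma$-invariant and a $\tau$-invariant hyperbolic metric on $M$ in which all boundary tori are horospherical and have the same small area.
By Mostow--Prasad rigidity \cite{Mostow73, Prasad73}, the identity of $M$ is homotopic to an isometry $h$ from the first metric to the second.
By Waldhausen's theorem \cite{Waldhausen68}, homotopic diffeomorphisms of $M$ are isotopic, so $h$ is admissible.
Now $h\sigma h^{-1}$ and $\tau$ lie in the isometry group of the second metric, which is finite.
\end{proof}

\section{Product blocks}
\label{section:product}

The only Seifert fibered blocks that need a direct argument are the products.
We first match the two involutions on the base, and then along the fibers.

\begin{prop}
\label{prop:product}
A block $M = P \times S^{1}$, where $P$ is a compact surface, is rigid.
\end{prop}
\begin{proof}
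The surface $P$ is orientable, and it is planar because every torus in $S^{3}$ separates.
Let $S^{1} \subset \mathbb{C}$ act on the second factor, and put $\iota(x,z) = (x,-z)$.
We write $f$ for the slope of a fiber on any boundary torus.
Note that a non-zero power of the Dehn twist along $f$ preserves no slope other than $f$.

\smallskip
\emph{Step 1. We may assume that $\sigma$ and $\tau$ commute with the $S^{1}$-action.}
The quotient $M/\sigma$ is Seifert fibered.
If $P$ is a disk or an annulus, then $M/\sigma$ is $D^{2} \times S^{1}$ or $T^{2} \times I$, and we choose its fibration so that the boundary slope lifts to $f$.
In every case the lifted fibration is isotopic to the product fibration, by Theorem~\ref{thm:structure}(3).
After conjugating $\sigma$, the two fibrations are equal.
The base of $M/\sigma$ is orientable since $M/\sigma$ contains no Klein bottle, so $\sigma$ preserves the orientation of the fibers.
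Rotating the fibers at constant speed in a $\sigma$-invariant metric gives a free circle action $*$ that commutes with $\sigma$.
The map $(x,z) \mapsto z * (x,1)$ is isotopic to the identity and conjugates the standard action to $*$.
We conjugate $\sigma$ by its inverse, and treat $\tau$ in the same way.

Let $\bar{\sigma}$ and $\bar{\tau}$ be the induced orientation-preserving maps of $P$.
If one of them is the identity, the corresponding involution of $M$ is $\iota$.
Then $\sigma$ and $\tau$ commute on $M$, and we are done.
So assume that neither is the identity.
By Proposition~\ref{prop:finite}(2), exactly one boundary torus $T_{0} = c_{0} \times S^{1}$ contains an $\iota$-invariant circle of slope $\lambda_{T_{0}}$.
Both $\sigma$ and $\tau$ preserve $T_{0}$, since they commute with $\iota$.
Fibers are also $\iota$-invariant, so $f \equiv \lambda_{T_{0}} \pmod{2}$.

\smallskip
\emph{Step 2. We may assume further that $\bar{\sigma} = \bar{\tau}$.}
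Cap off the boundary circles of $P$ other than $c_{0}$ to obtain a disk $\Delta$, and color the caps according to their orbits under $\langle \bar{\sigma}, \bar{\tau} \rangle$.
The map $\bar{\sigma}$ extends to an orientation-preserving involution of $\Delta$, which is conjugate to a half-turn.
In particular it preserves at most one cap.
Thus $\Delta/\bar{\sigma}$ is a disk with one branch point.
A color with $n$ caps contributes $\lfloor n/2 \rfloor$ disks missing the branch point, and one more containing it if $n$ is odd.
The same description holds for $\Delta/\bar{\tau}$.
Choose an orientation-preserving diffeomorphism between the two quotient orbifolds that matches the colored disks.
Lifting it, we obtain a diffeomorphism $\bar{h}$ of $P$ with $\bar{h}\bar{\sigma} = \bar{\tau}\bar{h}$ that keeps each boundary circle in its orbit.

Put $h(x,z) = (\bar{h}(x), u(x)z)$, where $u \colon P \to S^{1}$ is to be chosen.
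For each boundary torus $T = c \times S^{1} \neq T_{0}$, take $g \in \langle \sigma, \tau \rangle$ with $g(T) = h(T)$.
Then $g^{-1}h|_{T}$ is homotopic to a power of the Dehn twist along $f$, and a suitable degree of $u|_{c}$ makes the exponent zero.
These degrees can be prescribed independently, because the circles $c \neq c_{0}$ form a basis of $H_{1}(P)$.
Choose $u$ accordingly.

It remains to examine $h$ on $T_{0}$, where it is also homotopic to a power of the twist along $f$.
Since $h$ permutes the slopes $\lambda_{T}$ for $T \neq T_{0}$, it extends to $\widehat{M} \setminus \operatorname{int} V_{T_{0}}$.
So it preserves the slope $\mu$ on $T_{0}$ that is null-homologous in this manifold.
As $\mu$ and $\lambda_{T_{0}}$ form a basis and $f \equiv \lambda_{T_{0}} \pmod{2}$, we have $\mu \neq f$.
Hence $h|_{T_{0}}$ is homotopic to the identity.
Thus $h$ is admissible, and we replace $\sigma$ by $h\sigma h^{-1}$.

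\smallskip
\emph{Step 3. We make the involutions commute.}
For $w \colon P \to S^{1}$, write $m_{w}(x,z) = (x, w(x)z)$.
By Steps 1 and 2, $\tau\sigma = m_{v}$ on $M$ for some $v$.
As $\tau\sigma$ is a diffeomorphism of $S^{3}$, it preserves the two slopes on each boundary torus that are null-homologous in the two sides.
Hence $v$ has degree zero on each boundary circle, and so $v = w^{2}$ for a null-homotopic map $w \colon P \to S^{1}$.
The relation $\sigma m_{v} \sigma = m_{v}^{-1}$ means that $v \circ \bar{\sigma} = 1/v$.
Thus $w \circ \bar{\sigma} = \pm 1/w$ with a constant sign, and
\[
m_{w} \, \sigma \, m_{w}^{-1} = m_{\pm w^{2}} \, \sigma \in \{ \tau, \iota\tau \}.
\]
The map $m_{w}$ is isotopic to the identity, so it is admissible.
The conjugate $m_{w} \sigma m_{w}^{-1}$ commutes with $\tau$ on $M$, so it equals $\tau$ there by Proposition~\ref{prop:finite}(1).
\end{proof}

\section{Gluing along tori}
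\label{section:jsj}

In this section, we assemble the conjugacies and prove the main theorem.
One lemma serves for singular fibers, JSJ tori, and the tubular neighborhood of the link.

\begin{lem}
\label{lem:glue}
Let $M$ be a block or $S^{3}$.
Suppose that $M$ is obtained from a block $M_{0}$ by attaching disjoint rigid blocks, each along one component of $\partial M_{0}$.
Let $\sigma$ and $\tau$ be free involutions of $S^{3}$ preserving $M$ and $M_{0}$.
Then an admissible diffeomorphism $h$ of $M_{0}$ with $h\sigma = \tau h$ extends to a diffeomorphism of $M$ with $h\sigma = \tau h$, which is admissible if $M$ is a block.
\end{lem}
\begin{proof}
We extend $h$ over one $\sigma$-orbit of attached blocks at a time.
Let $N$ be attached along $T$, and take $g \in \langle \sigma, \tau \rangle$ with $g|_{T}$ homotopic to $h|_{T}$.
Then $g(N)$ is the block attached along $h(T)$.

If $\sigma(N) \neq N$, define $h$ on $N$ to be $g$, adjusted in a collar of $T$ to agree with $h|_{T}$.
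On $\sigma(N)$, use $\tau h \sigma$.

If $\sigma(N) = N$, then $\tau$ preserves $h(T)$, so $\tau' = g^{-1}\tau g$ preserves $T$ and $N$.
Since $N$ is rigid, it has a diffeomorphism $k$, admissible for $(\sigma, \tau')$, with $k\sigma = \tau' k$.
By Lemma~\ref{lem:invariant}(1), both $\sigma|_{T}$ and $\tau'|_{T}$ are homotopic to the identity, and hence so is $k|_{T}$.
Thus $gk \colon N \to g(N)$ conjugates $\sigma$ to $\tau$, and $gk|_{T}$ is homotopic to $h|_{T}$.
The two induced diffeomorphisms $T/\sigma \to h(T)/\tau$ agree on a subgroup of index two in $H_{1}(T/\sigma) \cong \bbZ^{2}$.
They therefore agree on the whole group and are isotopic.
Lifting the isotopy, we see that $h|_{T}$ is equivariantly isotopic to $gk|_{T}$ or to $\tau gk|_{T}$.
Define $h$ on $N$ to be $gk$ or $\tau gk$ accordingly, adjusted by this isotopy in an invariant collar of $T$.

With invariant collars chosen compatibly, the resulting map is a diffeomorphism of $M$.
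By construction, it is homotopic on each component of $\partial M$ to an element of $\langle \sigma, \tau \rangle$.
\end{proof}

\begin{thm}
\label{thm:rigid}
Every block $M$ is rigid.
\end{thm}
\begin{proof}
Let $\sigma$ and $\tau$ be free involutions of $S^{3}$ preserving $M$.
We use induction on the number of JSJ tori of $M$.

Suppose that there are none.
By Propositions~\ref{prop:hyp} and~\ref{prop:product}, we may assume that $M$ is Seifert fibered and not a product.
Fibrations of $M/\sigma$ and $M/\tau$ lift to isotopic fibrations of $M$, by Theorem~\ref{thm:structure}.
After conjugating $\sigma$ by a map isotopic to the identity, both involutions preserve the same fibered neighborhood of the singular fibers of $M$.
The closure $M_{0}$ of its complement is a circle bundle over a surface with boundary.
It contains no Klein bottle, so it is a product.
By Proposition~\ref{prop:product}, $M_{0}$ and the attached solid tori are rigid, and Lemma~\ref{lem:glue} applies.

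Now suppose that $M$ has JSJ tori.
By Theorem~\ref{thm:structure}, the JSJ tori of $M/\sigma$ and $M/\tau$ lift to isotopic families.
After conjugating $\sigma$, both involutions preserve the same family of JSJ tori of $M$.
The dual graph is a finite tree, since tori separate $S^{3}$.
Its center is a vertex or an edge preserved by both involutions.
If it is an edge, both endpoints are preserved, by Lemma~\ref{lem:invariant}(1).
So some JSJ piece $M_{0}$ is invariant under $\sigma$ and $\tau$.
This piece and the components of $\overline{M \setminus M_{0}}$ are blocks with fewer JSJ tori than $M$.
They are rigid by induction, and Lemma~\ref{lem:glue} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that $L_{0}$ and $L_{1}$ are non-empty and have irreducible exteriors $E_{0}$ and $E_{1}$.
Then $M = \pi^{-1}(E_{0})$ is a block, by Lemma~\ref{lem:invariant}(1) and Theorem~\ref{thm:structure}(2).
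By hypothesis, an orientation-preserving diffeomorphism $\varphi$ of $S^{3}$ takes $M$ to $\pi^{-1}(E_{1})$.
Let $\sigma$ be the antipodal map, and put $\tau = \varphi^{-1}\sigma\varphi$.
Both involutions preserve $M$.
Theorem~\ref{thm:rigid} and Lemma~\ref{lem:glue} give an orientation-preserving diffeomorphism $h$ of $S^{3}$ with $h(M) = M$ and $h\sigma = \tau h$.
Then $\varphi h$ commutes with $\sigma$, so it descends to an orientation-preserving diffeomorphism of $\RP$ taking a tubular neighborhood of $L_{0}$ onto one of $L_{1}$.
Every orientation-preserving diffeomorphism of $\RP$ is isotopic to the identity \cite{Bonahon83, HR85}, and the core of a solid torus is unique up to isotopy.
Hence $L_{0}$ is isotopic to $L_{1}$.

For the general case, recall that every sphere in $\RP$ bounds a ball.
By induction on the number of components, $L_{i}$ consists of a link $L_{i}'$, which is empty or has irreducible exterior, together with non-split links of $S^{3}$ placed in disjoint balls missing $L_{i}'$.
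The isotopy classes of $L_{i}'$ and of these local summands determine that of $L_{i}$.
The non-split summands of $\pi^{-1}(L_{i})$ are two copies of each local summand and, if it is non-empty, $\pi^{-1}(L_{i}')$.
They are determined by $\pi^{-1}(L_{i})$, since two components lie in the same summand exactly when no sphere in the complement separates them.
If $L_{i}'$ is empty, every isotopy class occurs an even number of times among these summands.
Otherwise the class of $\pi^{-1}(L_{i}')$ is the only one that occurs an odd number of times.
Therefore $\pi^{-1}(L_{0}')$ and $\pi^{-1}(L_{1}')$ are isotopic, and $L_{0}$ and $L_{1}$ have the same local summands, counted with multiplicity.
By the first case $L_{0}'$ is isotopic to $L_{1}'$, and the theorem follows.
\end{proof}

\begin{rem}
The proof also gives the version for oriented links noted in \cite{Yoshida25}.
In that case $\sigma$ and $\tau$ respect the orientations of the components of $\pi^{-1}(L_{0})$, and admissibility ensures that $h$ does too.
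\end{rem}

\end{document}
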